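\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of magnetic relaxation near 2D shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Mohammadkhani and Nguyen proved that, in a periodic channel, solutions of Moffatt's magnetic relaxation equation with Darcy's law converge to a shear if they start near a suitable non-vanishing shear. We give a short, self-contained proof. It uses one energy inequality for the distance from the magnetic field to an arbitrary nearby shear. The inequality is applied once to the background shear and once to the horizontal average of the solution itself. No linearized operator, Duhamel formula, or balance between growing and decaying norms is needed. The proof also requires less regularity, and it shows that the highest Sobolev norm stays bounded.

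\tableofcontents

\section{Introduction}
Magnetic relaxation seeks steady fluid flows of prescribed topology by letting a magnetic field lose energy while its lines stay frozen into a moving fluid; see \cite{AK} for background. The equilibria in question solve
\[
\overline B\cdot\na\overline B+\na\overline p=0,\qquad \dv\overline B=0,
\]
which is both the magnetohydrostatic system and the steady Euler system. The model of Moffatt \cite{Mof85,Mof21} with Darcy's law is the magnetic relaxation equation (MRE)
\begin{equation}\label{MRE}
\begin{aligned}
\p_tB+u\cdot\na B&=B\cdot\na u&&\text{in }D,\\
u&=B\cdot\na B+\na p&&\text{in }D,\\
\dv u=\dv B&=0&&\text{in }D,\\
u\cdot n=B\cdot n&=0&&\text{on }\p D.
\end{aligned}
\end{equation}
The first equation transports the field lines by the flow of $u$, and the second makes the magnetic energy decrease. The question is whether $B(t)$ exists for all time and converges strongly. In this paper $D=\T\times(-1,1)$, where $\T=\R/2\pi\Z$.

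We first recall what is known. Brenier \cite{Bre} constructed global dissipative solutions in two dimensions. Beekie, Friedlander and Vicol \cite{BFV} proved local well-posedness in $H^s(\T^d)$ for $s>1+\frac d2$. They also proved global well-posedness when Darcy's law is replaced by a sufficiently smoothing law; see \cite{Tan} for the borderline case. Theorem 5.1 of \cite{BFV} gives relaxation for data near $e_1$ in $H^m(\T^2)$, $m\ge13$. Mohammadkhani and Nguyen \cite[Theorem 2.3]{MN} extended it to a class of shears $\gamma(x_2)e_1$ in the channel, with $m\ge8$. This is the theorem we reprove; the results of \cite{MN} on 2.5D flows are independent of it. More recent relaxation results concern a compressible model \cite{Kim} and the MHD equations \cite{CL}. We know of no proof for shear solutions of \eqref{MRE} other than those of \cite{BFV,MN}.

We use the energy structure of \eqref{MRE} in the following form. Here $(\cdot,\cdot)_0$ and $\|\cdot\|_0$ refer to $L^2(D)$.

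\begin{lemm}[$L^2$ identity with sources]\label{lem:L2}
Let $u$ and $B$ be Lipschitz, divergence-free and tangent to $\p D$. If the vector fields $g,w\in H^1$ and $F,Q,R\in L^2$ satisfy
\begin{equation}\label{system}
F+u\cdot\na g=B\cdot\na w+Q,\qquad w=B\cdot\na g+R,
\end{equation}
then $(F,g)_0+\|w\|_0^2=(Q,g)_0+(R,w)_0$.
\end{lemm}
\begin{proof}
The operators $u\cdot\na$ and $B\cdot\na$ are skew-symmetric on $H^1$ functions. Hence $(u\cdot\na g,g)_0=0$ and $(B\cdot\na w,g)_0=-(w,w-R)_0$.
\end{proof}

The choice $(F,g,w,Q,R)=(\p_tB,B,u,0,\na p)$ gives the energy law $\frac12\frac d{dt}\|B\|_0^2=-\|u\|_0^2$. Our result is stated precisely in Theorem \ref{theo:main} and can be summarized as follows.

\begin{theo}[Informal version]
Let $m\ge5$ and $c_0=\inf|\gamma|>0$. Suppose that $\gamma'$ and $b_0$ are small in $H^m$ compared with $c_0$. Then the solution of \eqref{MRE} with data $\gamma e_1+b_0$ is global, stays within $2\|b_0\|_{H^m}$ of $\gamma e_1$ in $H^m$, and converges to a shear. Its $x_1$-dependent part decays exponentially in $H^{m-1}$.
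\end{theo}

This contains \cite[Theorem 2.3]{MN} with all of its constants and rates; see Corollary \ref{cor:MN}. That theorem allows the $H^m$ norm to grow exponentially.

The proof in \cite{MN} follows \cite{BFV}. It derives separate equations for the horizontal average of the perturbation and for the remainder, estimates the propagator of a linear operator with fifteen terms, and applies Duhamel's formula. The resulting loss of derivatives is absorbed by interpolation in a bootstrap on three norms: one decaying, one bounded and one growing. The last of these requires a commutator estimate for the Leray projection.

We replace all of these steps by one inequality. After a rescaling, every field involved is close to $e_1$. For \emph{any} shear $S$, if $S$ and $B$ are $\eta$-close to $e_1$, we show that
\begin{equation}\label{key:intro}
(B-S,\p_tB)_{H^s}\le-(1-C\eta)\|u\|_{H^s}^2+C\eta\|B-S\|_{H^s}\|u\|_{H^{s-1}}.
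\end{equation}
This is a statement at a fixed time, so $S$ may be the horizontal average of $B$ at that time. With this choice and $s=m-1$, the distance $y(t)$ from $B(t)$ to the space of shears is controlled by $\|u\|_{H^{m-1}}$, and \eqref{key:intro} becomes $y'\le-(1-C\eta)\|u\|_{H^{m-1}}$. Thus $y$ decays exponentially and $\|u\|_{H^{m-1}}$ is integrable in time. With $S=\gamma e_1$ and $s=m$, \eqref{key:intro} bounds the growth of $\|B-\gamma e_1\|_{H^m}$ by that same integral, which closes the argument.

Several ingredients come from earlier work. The splitting into horizontal average and remainder is that of \cite{Elg,BFV,MN}, and the cancellation in Lemma \ref{lem:L2} underlies the local theory of \cite{BFV,MN}. Our treatment of the pressure and our Galerkin basis follow Temam's approach to the Euler equations \cite{Tem}; the gain of a derivative for the linearized pressure is also used in \cite{MN}. For the porous media equation, Park \cite{Park} replaced linear decay estimates by a nonlinear argument based on the potential energy; see also \cite{BJPW,BMN}. Substituting the equation into the worst cubic term, as we do in \eqref{ibp}, is a familiar device for non-resistive MHD; see for instance \cite{RWXZ}. Bounding the length of a trajectory by the decrease of a distance-like quantity is the pattern of the \L ojasiewicz--Simon method \cite{Sim}. Our contribution is the inequality \eqref{key:intro}, which loses no derivative of $B$, and its use with two different shears.

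\section{Shear flows in the periodic channel}
For an integer $s\ge0$ we write $(v,w)_s=\sum_{|\alpha|\le s}\int_D\p^\alpha v\cdot\p^\alpha w$ and $\|v\|_s^2=(v,v)_s$. For $s\ge1$ we set
\[
H^s_\sigma=\{v\in H^s(D;\R^2):\ \dv v=0,\ v_2(\cdot,\pm1)=0\}.
\]
A \emph{shear} is a field of the form $S_1(x_2)e_1$. Constants denoted by $C$ or implicit in $\lesssim$ depend only on the Sobolev index, and may change from line to line. We recall that $H^s$ is an algebra for $s\ge2$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{product}
\|vw\|_0\lesssim\|v\|_i\|w\|_j\qquad\text{for integers } i,j\ge0\text{ with } i+j\ge2.
\end{equation}

\begin{defi}[Projections]
The Leray projection is $\PP v=v+\na q$, where $\Delta q=-\dv v$ in $D$ and $\p_2q=-v_2$ on $\p D$. The horizontal average and its complement are
\[
\PP_0v=\frac1{2\pi}\int_\T v\,dx_1,\qquad \PP_\perp v=v-\PP_0v.
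\]
\end{defi}

By elliptic regularity for the Neumann problem \cite[Chapter 5, \S7]{Tay}, $\PP$ is bounded on each $H^s$, and for $s\ge1$
\begin{equation}\label{neumann}
\|\na q\|_s\lesssim\|\Delta q\|_{s-1}\qquad\text{if }\p_2q=0\text{ on }\p D.
\end{equation}
The projections $\PP_0$ and $\PP_\perp$ are orthogonal in each $H^s$. If $v\in H^1_\sigma$, then $\p_2\PP_0v_2=-\PP_0\p_1v_1=0$, and the boundary condition forces $\PP_0v_2=0$. So $\PP_0v$ is a shear, and Fourier series in $x_1$ give
\begin{equation}\label{poincare}
\|v_2\|_s\le\|\PP_\perp v\|_s\le\|\p_1v\|_s\qquad\text{for }v\in H^{s+1}_\sigma.
\end{equation}

We write $B=\gamma(x_2)e_1+b$ with $b(t)\in H^m_\sigma$. Then \eqref{MRE} reads
\begin{equation}\label{eq:b}
\p_tb=N(B):=B\cdot\na u-u\cdot\na B,\qquad u=\PP(B\cdot\na B).
\end{equation}
For a shear, $u=0$ and $N=0$. With $\na^\perp=(-\p_2,\p_1)$ we have $N(B)=\na^\perp(B_1u_2-B_2u_1)$. The function in parentheses vanishes on $\p D$, so $N(B)$ is divergence-free and tangent to $\p D$.

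\begin{theo}\label{theo:main}
For each integer $m\ge5$ and each $\theta\in[\frac12,1)$ there is $\delta=\delta(m,\theta)\in(0,1)$ with the following property. Let $\gamma\in H^{m+1}((-1,1))$ and $b_0\in H^m_\sigma$ satisfy
\begin{equation}\label{hyp}
c_0:=\inf|\gamma|>0,\qquad \|\gamma'\|_{H^m((-1,1))}\le\delta c_0,\qquad \|b_0\|_m\le\delta c_0.
\end{equation}
Then \eqref{eq:b} has a unique solution $b\in C([0,\infty);H^m_\sigma)$ with $b(0)=b_0$. For all $t\ge0$ we have $\PP_0b_2(t)=0$ and
\begin{subequations}\label{bounds}
\begin{align}
\|\PP_\perp b(t)\|_{m-1}&\le e^{-\theta c_0^2t}\|\PP_\perp b_0\|_{m-1},\label{bound:f}\\
\|b(t)\|_m&\le2\|b_0\|_m,\label{bound:b}\\
\|u(t)\|_{m-2}&\le2c_0e^{-\theta c_0^2t}\|\PP_\perp b_0\|_{m-1}.\label{bound:u}
\end{align}
\end{subequations}
As $t\to\infty$, $B(t)$ converges in $H^{m-1}$ to the steady state $(\gamma+\overline a)e_1$, where $\overline a(x_2)=\lim_{t\to\infty}\PP_0b_1$ satisfies $\|\overline a\|_m\le2\|b_0\|_m$.
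\end{theo}

The statement in \cite{MN} involves a Poincar\'e constant $c_P$, for which $\|\PP_\perp v\|_0\le c_P\|\p_1v\|_0$. We need only that $c_P\ge1$, which is seen by taking $v=\sin x_1$.

\begin{coro}[{\cite[Theorem 2.3]{MN}}]\label{cor:MN}
Let $k\ge3$ and $m\ge k+5$. There are $C_k,C_{m,k}>0$ such that, whenever $\gamma\in W^{m+1,\infty}((-1,1))$ satisfies
\[
c_0=\inf|\gamma|>0,\qquad\|\gamma'\|_{W^{k-1,\infty}}\le\frac{c_0}{C_k},\qquad\|\gamma'\|_{W^{m,\infty}}\le\frac{c_0}{C_{m,k}c_P},
\]
the following is true for some $\eps=\eps(m,c_0/c_P)>0$. Every $b_0\in H^m_\sigma$ with $\|b_0\|_m\le\eps$ generates a unique global solution, $\PP_0b_2=0$, and with $\lambda=(c_0/c_P)^2$,
\begin{gather*}
\|\PP_\perp b(t)\|_k\le3\eps e^{-\frac58\lambda t},\qquad\|\PP_0b_1(t)\|_{k+2}\le3\eps,\qquad\|b(t)\|_m\le3\eps e^{\frac18\lambda t},\\
\|u(t)\|_{k+1}\le C_{m,k}(1+\|\gamma\|_{W^{k+2,\infty}})\,\eps e^{-\frac{13}{40}\lambda t}.
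\end{gather*}
Moreover $B(t)\to(\gamma+\overline a)e_1$ in $H^k$, where $\overline a=\lim_{t\to\infty}\PP_0b_1$ and $\|\overline a\|_{k+2}\le3\eps$.
\end{coro}
\begin{proof}
Take $\delta=\delta(m,\frac58)$, $C_k=1$, $C_{m,k}=\sqrt{2(m+1)}/\delta$, and any positive $\eps\le\delta c_0/c_P$. Since $c_P\ge1$, \eqref{hyp} holds and $\lambda\le c_0^2$. Each assertion now follows from Theorem \ref{theo:main}, because $k+1\le m-2$ and $2c_0\le C_{m,k}\|\gamma\|_{L^\infty}$.
\end{proof}

We prove \eqref{key:intro} in Section \ref{sec:energy}, construct solutions in Section \ref{sec:local}, and deduce Theorem \ref{theo:main} in Section \ref{sec:proof}.

\subsection{An energy inequality relative to an arbitrary shear}\label{sec:energy}
Time plays no role in this subsection: $B$ is a given field and $u=\PP(B\cdot\na B)=B\cdot\na B+\na p$. We first observe that $u$ is comparable to $\p_1B$ when $B$ is near $e_1$.

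\begin{lemm}[Coercivity]\label{lem:coercive}
If $s\ge2$ and $B\in H^{s+1}_\sigma$, then
\[
\|u-\p_1B\|_s\le C\|B-e_1\|_{s+1}\|\p_1B\|_s.
\]
\end{lemm}
\begin{proof}
Since $\p_1B\in H^s_\sigma$ is fixed by $\PP$,
\[
u-\p_1B=\PP\big((B_1-1)\p_1B+B_2\p_2B\big).
\]
Now use that $H^s$ is an algebra and that $\|B_2\|_s\le\|\p_1B\|_s$ by \eqref{poincare}.
\end{proof}

\begin{prop}[Energy inequality]\label{prop:key}
For each $s\ge4$ there are $\eta_s,C>0$ such that the following holds. Let $S$ be a shear, let $S,B,u\in H^{s+1}_\sigma$, and suppose that
\[
\|S-e_1\|_{s+1}+\|B-S\|_s\le\eta\le\eta_s.
\]
Then
\begin{equation}\label{key}
(B-S,N(B))_s\le-(1-C\eta)\|u\|_s^2+C\eta\|B-S\|_s\|u\|_{s-1}.
\end{equation}
\end{prop}
\begin{proof}
We have $\|B-e_1\|_s\le\eta$ and $\na B_2=(\p_1B_2,-\p_1B_1)$. For small $\eta_s$, Lemma \ref{lem:coercive} and \eqref{poincare} therefore give
\begin{equation}\label{good}
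\|\p_1B\|_{s-1}+\|B_2\|_s\lesssim\|u\|_{s-1}.
\end{equation}
So $u$ controls every entry of $\na B$ except $\p_2B_1$.

Fix $|\alpha|\le s$. The fields $F=\p^\alpha N(B)$, $g=\p^\alpha(B-S)$ and $w=\p^\alpha u$ satisfy \eqref{system} with
\begin{equation}\label{QR}
\begin{aligned}
Q&=[\p^\alpha,B\cdot\na]u-[\p^\alpha,u\cdot\na]B-u_2\,\p_2\p^\alpha S,\\
R&=[\p^\alpha,B\cdot\na]B+\p^\alpha\na p+B_2\,\p_2\p^\alpha S.
\end{aligned}
\end{equation}
By Lemma \ref{lem:L2} and summation over $\alpha$, it suffices to prove
\begin{equation}\label{goal}
|(R,w)_0|+|(Q,g)_0|\lesssim\eta\|u\|_s^2+\eta\|g\|_0\|u\|_{s-1}.
\end{equation}
Note that $\|g\|_0\le\eta$.

\emph{Step 1: the term $R$.} The pressure solves $-\Delta p=\sum_j\na B_j\cdot\p_jB$, with $\p_2p=-B\cdot\na B_2=0$ on $\p D$. The commutator in $R$ is a sum of products $\p^\beta B_j\,\p^{\alpha-\beta}\p_jB$ with $0\ne\beta\le\alpha$. Hence \eqref{product} and \eqref{neumann} give
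\begin{equation}\label{Rbound}
\|R\|_0\lesssim\|\na B_1\|_{s-1}\|\p_1B\|_{s-1}+\|\na B_2\|_{s-1}\|\p_2B\|_{s-1}+\|B_2\|_2\|\p_2S\|_s.
\end{equation}
In each product, one factor is controlled by \eqref{good} and the other is $O(\eta)$. Thus $\|R\|_0\lesssim\eta\|u\|_s$, which gives the required bound on $(R,w)_0$. Since $B\cdot\na g=w-R$, it also gives
\begin{equation}\label{along}
\|B\cdot\na g\|_0\lesssim\|u\|_s.
\end{equation}

\emph{Step 2: the lower order terms of $Q$.} The two commutators in $Q$ are sums of products $\p^\beta B_i\,\p^\mu u_j$ with $1\le|\beta|,|\mu|\le s$ and $|\beta|+|\mu|\le s+1$. If $|\mu|\le s-1$, we apply \eqref{product} with the indices $s-|\beta|$ and $s-1-|\mu|$, whose sum is at least $s-2\ge2$. Such a product is therefore $O(\eta\|u\|_{s-1})$ in $L^2$. So is $u_2\p_2\p^\alpha S$. These terms obey \eqref{goal}.

\emph{Step 3: the top order terms of $Q$.} The case $|\mu|=s$ occurs only for $|\alpha|=s$, in the terms
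\[
\p_iB_j\,\p_j\p^{\alpha-e_i}u\qquad\text{and}\qquad\p^\alpha u_j\,\p_jB.
\]
Consider one component of one of these. If the entry of $\na B$ in it is not $\p_2B_1$, then by \eqref{good} it is $O(\|u\|_s^2)$ in $L^2$, and its pairing with $g$ is $O(\eta\|u\|_s^2)$. What remains is $\p_2B_1\,\p_1\p^{\alpha-e_2}u_l$, for $l=1,2$, and $\p_2B_1\,\p^\alpha u_2$. Because $\p_2u_2=-\p_1u_1$, each of these has the form
\[
\p_2B_1\,\p_1z,\qquad\text{where } z=\pm\p^\nu u_j\text{ for some $j$ and some }|\nu|=s-1.
\]
We integrate by parts along $B$, so that \eqref{along} can be used. Set $\rho=\p_2B_1/B_1$. Since $H^4\subset W^{2,\infty}$, we have $B_1\ge\frac12$ and $\|\rho\|_{W^{1,\infty}}\lesssim\eta$. From $B_1\p_1=B\cdot\na-B_2\p_2$ we get, for either component $g_l$ of $g$,
\begin{equation}\label{ibp}
\int_Dg_l\,\p_2B_1\,\p_1z=-\int_D\rho z\,B\cdot\na g_l-\int_Dzg_l\,B\cdot\na\rho-\int_D\rho g_lB_2\,\p_2z.
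\end{equation}
The first integral on the right is $O(\eta\|u\|_s^2)$ by \eqref{along}. The second is $O(\eta\|g\|_0\|u\|_{s-1})$. The third is $O(\eta\|u\|_s^2)$, since $\|B_2\|_{L^\infty}\lesssim\|u\|_s$ by \eqref{good}. This proves \eqref{goal}.
\end{proof}

\subsection{Local well-posedness}\label{sec:local}
The estimate in the next proposition is \eqref{key} with $s=m$, integrated in time. The rest is a routine construction, which \cite{BFV,MN} omit and which we include for completeness.

\begin{prop}[Local well-posedness]\label{prop:local}
Let $m\ge5$ and $S=\gamma e_1\in H^{m+1}$. Solutions of \eqref{eq:b} in $L^\infty(0,T;H^m_\sigma)$ are determined by their initial data. There is $\kappa=\kappa(m)>0$ such that, if $b_0\in H^m_\sigma$ and $\|S-e_1\|_{m+1}+\|b_0\|_m\le\kappa$, then a solution $b\in C([0,1];H^m_\sigma)$ with $b(0)=b_0$ exists. It satisfies $u\in L^2(0,1;H^m)$, $\|b(t)\|_m\le2\|b_0\|_m$, and
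\begin{equation}\label{length}
\|b(t)\|_m\le\|b_0\|_m+\frac12\int_0^t\|u\|_{m-1}\,d\tau.
\end{equation}
\end{prop}
\begin{proof}
\emph{Uniqueness.} For two solutions, $g=B-\tilde B$ and $w=u-\tilde u$ satisfy \eqref{system} with
\[
F=\p_tg,\qquad Q=g\cdot\na\tilde u-w\cdot\na\tilde B,\qquad R=g\cdot\na\tilde B+\na(p-\tilde p).
\]
Gradients are orthogonal to $w$, so Lemma \ref{lem:L2} gives $\frac12\frac d{dt}\|g\|_0^2\le(\|\na\tilde u\|_{L^\infty}+\|\na\tilde B\|_{L^\infty}^2)\|g\|_0^2$. Gr\"onwall's lemma concludes.

\emph{Existence.} Since $H^m_\sigma$ embeds compactly in $L^2$, it has an orthogonal basis $(\phi_j)$ with $(\phi_j,v)_m=\lambda_j(\phi_j,v)_0$ for all $v\in H^m_\sigma$. The $L^2$-orthogonal projection $\Pi_n$ onto the span of $\phi_1,\dots,\phi_n$ is then also orthogonal in $H^m_\sigma$.

Each $\phi_j$ is smooth on $\overline D$. Indeed, the eigenspaces are finite dimensional and invariant under translations in $x_1$, so $\phi_j$ is a trigonometric polynomial in $x_1$. Testing with $v=\na^\perp\zeta$, $\zeta\in C_c^\infty(D)$, gives $(L-\lambda_j)\curl\phi_j=0$, where $L=\sum_{|\alpha|\le m}(-1)^{|\alpha|}\p^{2\alpha}$. Hence $(L-\lambda_j)\Delta\phi_j=0$, and each Fourier coefficient of $\phi_j$ solves a linear ODE in $x_2$ with constant coefficients.

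Choose $\kappa$ so that Proposition \ref{prop:key} applies with $s=m$ and $\eta=3\kappa$, and so that $C\eta\le\frac12$ there. Take smooth shears $S_n\to S$ in $H^{m+1}$ with $\|S_n-S\|_{m+1}\le\kappa$. Solve the finite-dimensional ODE
\[
\p_tb_n=\Pi_nN(S_n+b_n),\qquad b_n(0)=\Pi_nb_0,
\]
and let $u_n$ be the velocity of the smooth field $S_n+b_n$. As $N(S_n+b_n)\in H^m_\sigma$, we have $(b_n,\p_tb_n)_m=(b_n,N(S_n+b_n))_m$. So, as long as $\|b_n\|_m\le2\|b_0\|_m$, \eqref{key} gives
\begin{equation}\label{galerkin}
\frac d{dt}\|b_n\|_m^2+\|u_n\|_m^2\le\|b_n\|_m\|u_n\|_{m-1}\le\frac12\|b_n\|_m^2+\frac12\|u_n\|_m^2.
\end{equation}
Since $e^{1/4}<2$, it follows that $b_n$ exists on $[0,1]$ with $\|b_n(t)\|_m\le e^{t/4}\|b_0\|_m$, and that $u_n$ is bounded in $L^2(0,1;H^m)$. The first inequality in \eqref{galerkin} gives \eqref{length} for $(b_n,u_n)$.

The derivatives $\p_tb_n$ are bounded in $L^\infty(0,1;L^2)$. By the Arzel\`a--Ascoli theorem, a subsequence of $b_n$ converges to some $b$ in $C([0,1];H^{m-1})$. Then $u_n\to u$ in $C([0,1];H^{m-2})$ and $N(S_n+b_n)\to N(S+b)$ in $C([0,1];L^2)$. The projections $\Pi_n$ tend strongly to the identity on the $L^2$-closure of $H^m_\sigma$, so $b$ solves \eqref{eq:b}. The bound on $u_n$ shows that $u\in L^2(0,1;H^m)$ and that $u_n\to u$ in $L^2(0,1;H^{m-1})$. Both bounds on $\|b(t)\|_m$ now follow by weak lower semicontinuity.

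\emph{Continuity in $H^m$.} The solution is bounded in $H^m$ and continuous in $H^{m-1}$, hence weakly continuous in $H^m$. It suffices to show that $\|g(t)\|_0$ is continuous for $g=\p^\alpha b$, $|\alpha|=m$. The system \eqref{system} holds in distributions with $F=\p_tg$, $w=\p^\alpha u$ and the sources \eqref{QR}. By \eqref{product} and \eqref{Rbound}, which needs only $B\in H^m_\sigma$ and $S\in H^{m+1}$, the fields $g,w,Q,R$ lie in $L^2(D\times(0,1))$.

Extend these four fields by zero to the torus $\T\times(\R/4\Z)$. Extend $u$ and $B$ by reflection in $\p D$, with even first and odd second components; they remain Lipschitz and divergence-free. Then \eqref{system} holds on the torus. To see this, cut a test function off to $\{|x_2|<1-r\}$ with a cutoff of slope $O(1/r)$. The errors vanish as $r\to0$ because $|u_2|+|B_2|=O(1-|x_2|)$ in $D$.

Let $J_r$ be a standard mollifier in $x$. By Friedrichs' lemma \cite[Lemma II.1]{DL}, for a Lipschitz field $v$ the commutators $[J_r,v\cdot\na]$ have norm $O(\|\na v\|_{L^\infty})$ on $L^2$ and tend strongly to $0$ as $r\to0$. So $J_rg$ and $J_rw$ satisfy \eqref{system} with sources that converge to $Q$ and $R$ in $L^2_{t,x}$. We apply Lemma \ref{lem:L2} on the torus, integrate in time and let $r\to0$, to obtain
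\[
\|g(t)\|_0^2=\|g(0)\|_0^2+2\int_0^t\big((Q,g)_0+(R,w)_0-\|w\|_0^2\big)\,d\tau.
\]
The right-hand side is continuous in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}
The function $\gamma$ is continuous on $[-1,1]$ and has one sign. Let $c=\pm c_0$ have the same sign. The rescaling
\[
(B,u)(x,t)\longmapsto(c^{-1}B,\,c^{-2}u)(x,\,c^{-2}t)
\]
preserves \eqref{eq:b} and reduces the theorem to the case $\min\gamma=c_0=1$. Then \eqref{hyp} gives $|\gamma-1|\le\sqrt2\,\delta$, and hence
\[
\|\gamma e_1-e_1\|_{m+1}\le6\delta,\qquad\|b_0\|_m\le\delta.
\]
We take $\delta\le\kappa/8$. Uniqueness is part of Proposition \ref{prop:local}, and $\PP_0b_2=0$ holds for every element of $H^m_\sigma$. Set
\[
y(t)=\|\PP_\perp b(t)\|_{m-1}=\|B(t)-\PP_0B(t)\|_{m-1},\qquad U(t)=\|u(t)\|_{m-1}.
\]

\subsubsection{Decay of the distance to the shears}
Consider a solution on $[0,T]$ with $u\in L^2(0,T;H^m)$ and $\|b\|_m\le4\delta$, so that $\|B-e_1\|_m\le10\delta$. Lemma \ref{lem:coercive} and \eqref{poincare} give
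\begin{equation}\label{Uy}
U\ge(1-C\delta)\|\p_1B\|_{m-1}\ge(1-C\delta)y.
\end{equation}
Since $\p_tb=N(B)\in L^2(0,T;H^{m-1})$, the function $y$ is absolutely continuous. For almost every $t$ we may apply Proposition \ref{prop:key} with
\[
s=m-1,\qquad S=\PP_0B(t),\qquad\eta=20\delta.
\]
Using the orthogonality of $\PP_\perp$, then \eqref{key}, then \eqref{Uy}, we find
\[
yy'=(B-\PP_0B,N(B))_{m-1}\le-(1-C\delta)U^2+C\delta\,yU\le-(1-C'\delta)\,yU,
\]
with $C'=C'(m)$. Thus $y'\le-(1-C'\delta)U$ almost everywhere. This includes the times at which $y=0$: there $B$ is a shear, so $U=0$, and $y'=0$ if it exists. By \eqref{Uy}, for $\delta=\delta(m,\theta)$ small we get $y'\le-\theta\max\{y,U\}$. Since $\theta\ge\frac12$,
\begin{equation}\label{decay}
y(t)\le e^{-\theta t}y(0)\quad\text{on }[0,T],\qquad\int_0^TU\,dt\le2y(0)\le2\|b_0\|_m.
\end{equation}

\subsubsection{Global existence and the $H^m$ bound}
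We apply Proposition \ref{prop:local} on successive unit intervals. Suppose that the solution has been built in this way up to an integer time $n\ge0$, with $\|b\|_m\le2\|b_0\|_m$ on $[0,n]$. As $6\delta+2\delta\le\kappa$, the proposition extends it to $[0,n+1]$, with $\|b\|_m\le4\delta$. Hence \eqref{decay} holds with $T=n+1$. Adding the inequalities \eqref{length} over the unit intervals, we obtain
\[
\|b(t)\|_m\le\|b_0\|_m+\frac12\int_0^{n+1}U\,d\tau\le2\|b_0\|_m\qquad\text{for }0\le t\le n+1.
\]
By induction the solution is global, and \eqref{bound:f} and \eqref{bound:b} hold.

\subsubsection{The infinite time limit}
Lemma \ref{lem:coercive} gives $\|u\|_{m-2}\le2\|\p_1B\|_{m-2}\le2y$, which proves \eqref{bound:u}. By \eqref{eq:b} we have $\|\p_tb\|_{m-2}\lesssim U$, and $U$ is integrable on $(0,\infty)$ by \eqref{decay}. So $b(t)$ has a limit $\overline b$ in $H^{m-2}$. By \eqref{bound:b} and compactness, the convergence is weak in $H^m$ and strong in $H^{m-1}$, and $\|\overline b\|_m\le2\|b_0\|_m$. Finally, \eqref{bound:f} gives $\PP_\perp\overline b=0$. Thus $\overline b=\overline a(x_2)e_1$ with $\overline a=\lim_{t\to\infty}\PP_0b_1$. \qed

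\end{document}
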